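\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\EL}{{\rm E}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}[2]{\langle #1\mid #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\calclayout

\begin{document}

\title{The Burau and Gassner images of the loop braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}
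\keywords{Loop braid group, virtual braid group, Burau representation, Gassner representation, free metabelian group}

\begin{abstract}
We solve the loop and virtual versions of Birman's problem on the image of the Burau representation, for $n\geq 4$ strands: an invertible matrix over $\Z[t^{\pm1}]$ is a Burau matrix exactly when its rows sum to $1$ and its value at $t=1$ is a permutation matrix. For the Gassner representation the corresponding evident conditions are not sufficient, and we prove that every further obstruction is visible on three strands. Equivalently, a basis-conjugating automorphism of a free metabelian group lifts to a basis-conjugating automorphism of the free group if and only if its reductions to three generators do.
\end{abstract}

\maketitle

\section{Introduction}

Among the research problems in Birman's book \cite{Bir} is that of deciding which matrices over $\Z[t^{\pm1}]$ are Burau matrices of braids. For the braid group $\B_n$ such a matrix must preserve Squier's Hermitian form \cite{Sq}, and Salter \cite{Sal} proved a $(t-1)$-adic density theorem for the image in the resulting unitary group. The specialization $t=-1$ and its congruence quotients are understood in detail \cite{BMa,BPS}. The problem over the Laurent ring is listed as open in \cite{BBB}.

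The same question can be put to the loop braid group $LB_n$, the group of motions of $n$ unlinked oriented circles in $3$-space, and to the virtual braid group $VB_n$, which surjects onto it. The Burau representation extends to both \cite{Ver}, and the Gassner representation extends to the pure loop braid group \cite{Bar}. Here the results known to us concern finite quotients. K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW} showed, by producing elementary matrices, that the Burau image modulo $m$ is the whole affine group $\AGL_{n-1}(\Z/m)$ under certain conditions on $t$. Bloomquist, Goldberg and Scherich \cite{BGS} introduced the congruence subgroups of $VB_n$ and identified the one of level $2$.

For the Gassner representation the question is a lifting problem for automorphisms of the free metabelian group $M_n=F_n/F_n''$. By a theorem of Bachmuth and Mochizuki \cite{BM85}, obtained independently by Roman'kov, every automorphism of $M_n$ is induced by one of the free group $F_n$ when $n\geq4$. This fails for $n=3$; see \cite{BM82}. Our problem is the version in which both automorphisms must send each generator to a conjugate of itself.

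We determine the Burau image of $LB_n$ and $VB_n$ over $\Z[t^{\pm1}]$ for all $n\neq3$ (Theorem \ref{t:burau}), and over $\Z/m$, and over $\Z$ at $t=-1$, for all $n$. For the Gassner representation we prove a local-to-global principle: a matrix of the appropriate shape lies in the image if and only if its reductions to three strands do (Theorem \ref{t:gassner}). This condition cannot be dropped for any $n\geq3$ (Proposition \ref{p:wild}), so the direct analogue of the Bachmuth--Mochizuki theorem is false.

As in \cite{BM85}, we set the variables equal to $1$ one at a time until we reach a congruence subgroup of $\SL_{n-1}$, and then appeal to Suslin's theorem \cite{Sus}. The difficulty is that the level of this subgroup is $(1-t_1)\cdots(1-t_n)$. Besides the relative elementary group of that level, one has to account for commutators between the levels given by its factors. Our results are incomplete in rank three. There we show that the expected description of the Burau image is equivalent to the elementary generation of $\SL_2(\Z[t^{\pm1}])$, and we have no intrinsic description of the Gassner image.

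Sec.~2 fixes notation and collects some matrix identities. Sec.~3 treats the Burau representation and its congruence quotients. In Sec.~4 we prove the generation results that we need for congruence subgroups, and apply them to the Gassner representation.

\section{The loop braid group and its matrices}

We use the following description of $LB_n$. Throughout, $n\geq2$ and $F_n$ is free on $x_1,\ldots,x_n$.

\begin{theorem*}{\rm \cite{Gold,McC,FRR}}
$LB_n$ is isomorphic to the group of automorphisms of $F_n$ of the form $x_i\mapsto w_ix_{\pi(i)}w_i^{-1}$, with $w_i\in F_n$ and $\pi$ a permutation. The \textbf{pure} subgroup $PLB_n$, where $\pi$ is trivial, is generated by the automorphisms $\alpha_{ij}$, $i\neq j$, that send $x_i$ to $x_jx_ix_j^{-1}$ and fix the other generators.\qed
\end{theorem*}

Write $e_i$ for the standard column vectors, $e_i^*$ for their transposes, $\one$ for the column of ones, and $[g,h]=ghg^{-1}h^{-1}$. A matrix $h$ is \textbf{stochastic} if $h\one=\one$. Let $A$ be a commutative ring with units $t_1,\ldots,t_n$, not necessarily distinct, and put $\de_j=1-t_j$. For $i\neq j$ let $a_{ij}\in\GL_n(A)$ be the identity matrix with its $i$th row replaced by
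$$t_je_i^*+\de_je_j^*.$$
Let $T_n$ be the group generated by these stochastic matrices.

Over $R=\Z[t_1^{\pm1},\ldots,t_n^{\pm1}]$, let $J(\phi)$ be the abelianized matrix of Fox derivatives of $\phi\in PLB_n$, and let $D={\rm diag}(\de_1,\ldots,\de_n)$. If automorphisms are composed from left to right, then $\phi\mapsto D^{-1}J(\phi)D$ is a homomorphism taking $\alpha_{ij}$ to $a_{ij}$. This is our normalization of the \textbf{Gassner representation}, and $T_n$ is its image.

Setting every $t_j$ equal to $t$ and adjoining the permutation matrices gives the \textbf{Burau representation} of $LB_n$ over $\Lambda=\Z[t^{\pm1}]$. The Burau representation of $VB_n$ is its composite with $VB_n\twoheadrightarrow LB_n$, and has the same image.

We return to a general $A$. For a row vector $c$ with $c\one=0$ put
$$v(c)=I+\one c,\qquad\text{and}\qquad u_i(c)=I+e_ic\quad\text{if also } ce_i=0.$$
Both are homomorphisms in $c$. Conjugation by $x_j$ is represented by
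$$b_j=\prod_{i\neq j}a_{ij}=t_jI+\de_j\one e_j^*.$$

\begin{lemma}\label{l:identities}
The following hold whenever the terms are defined and those of $i,j,l$ that occur are distinct.
\begin{enumerate}
\item[(a)] $[a_{ij},a_{il}]=u_i(\de_j\de_l(e_j^*-e_l^*))$ and $a_{im}u_i(c)a_{im}^{-1}=u_i(t_mc)$.
\item[(b)] $(b_jb_i)^{-1}b_ib_j=v(\de_i\de_j(e_j^*-e_i^*))$ and $b_m^{-1}v(c)b_m=v(t_mc)$.
\item[(c)] If $ce_i=ce_m=0$ and $r\in\Z$, then $[a_{im}^r,u_m(c)]=u_i((1-t_m^r)c)$.
\item[(d)] If $t_j=t_l$, then $a_{ij}a_{il}^{-1}=u_i(\de_j(e_j^*-e_l^*))$ and $b_l^{-1}b_j=v(\de_j(e_j^*-e_l^*))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ differs from $I$ only in row $i$, then $u_i(c)g=g+e_ic$. If $g$ is stochastic, then $gv(c)=g+\one c$. This gives (d). It also gives the first formulas in (a) and (b), because
$$a_{ij}a_{il}-a_{il}a_{ij}=\de_j\de_l\,e_i(e_j^*-e_l^*),\qquad b_ib_j-b_jb_i=\de_i\de_j\,\one(e_j^*-e_i^*).$$
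The other formulas follow from $g(I+xc)g^{-1}=I+(gx)(cg^{-1})$. Here $a_{im}e_i=t_me_i$ and $a_{im}^re_m=e_m+(1-t_m^r)e_i$, while $ca_{im}=c$ if $ce_i=0$, and $cb_m=t_mc$ if $c\one=0$.
\end{proof}

The map
$$g\longmapsto\widehat g=\begin{pmatrix}g&\one-g\one\\0&1\end{pmatrix}$$
is an isomorphism from $\GL_{n-1}(A)$ onto the group of invertible stochastic matrices with last row $e_n^*$. We put
$$H=\{g\in\GL_{n-1}(A):\widehat g\in T_n\}.$$
Let $E_{ij}(x)=I+xe_ie_j^*$, and let $D_i(x)$ be the identity matrix with its $(i,i)$ entry replaced by $x$. For distinct $i,j<n$ we have
\begin{equation}\label{eq:blocks}
E_{ij}(x)\mapsto u_i(x(e_j^*-e_n^*)),\qquad D_i(t_n)\mapsto a_{in},\qquad E_{ij}(\de_j)D_i(t_j)\mapsto a_{ij}.
\end{equation}

Let $\EL_k(A)\subset\GL_k(A)$ be generated by the $E_{ij}(x)$. For an ideal $\fa$, let $\EL_k(A,\fa)$ be the normal closure in $\EL_k(A)$ of the $E_{ij}(a)$ with $a\in\fa$. Let $\GL_k(A,\fa)$ and $\SL_k(A,\fa)$ be the kernels of reduction modulo $\fa$. We quote three facts, valid for $k\geq3$.
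\begin{enumerate}
\item[(K1)] The group $\EL_k(A,\fa)$ is generated by the matrices
$$Z_{ij}(a,r)=E_{ji}(r)E_{ij}(a)E_{ji}(-r),\qquad i\neq j,\ a\in\fa,\ r\in A$$
(see \cite{Tits,Vas}).
\item[(K2)] $[\EL_k(A),\GL_k(A,\fa)]=\EL_k(A,\fa)$ \cite{Vas}.
\item[(K3)] $\SL_k(A)=\EL_k(A)$ if $A$ is a Laurent polynomial ring over $\Z$ in finitely many variables \cite{Sus}.
\end{enumerate}

\section{The image of the Burau representation}

In this section all $t_j$ equal $t$, and we put $\de=1-t$ and $k=n-1$.

\subsection{Generic parameter}
Let $\SSS_n$ be the group of stochastic matrices in $\GL_n(\Lambda)$ whose value at $t=1$ is a permutation matrix. It contains the Burau image. Let $K\subset\GL_k(\Lambda,\de\Lambda)$ be generated by the $D_i(t)$ and the $E_{ij}(a)$ with $a\in\de\Lambda$. By Lemma \ref{l:identities}(a),(d) and (\ref{eq:blocks}) we have $K\subset H$.

\begin{lemma}\label{l:normal}
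$\GL_k(\Z)$ normalizes $K$.
\end{lemma}

\begin{proof}
The signed permutation matrices normalize $K$, so we may assume $k\geq2$. Together with $x=E_{12}(1)$ they generate $\GL_k(\Z)$, and one of them conjugates $x$ to $x^{-1}$. It is therefore enough to show that $xKx^{-1}\subset K$.

Conjugation by $x^{\pm1}$ visibly takes into $K$ each $D_i(t)$, and each generator $E_{ij}(a)$ with $(i,j)\neq(2,1)$. Put $y=E_{21}(-1)$ and $d=D_2(t)$. Since $[y,d]=E_{21}(-\de)$, the group generated by $d$ and $ydy^{-1}$ contains every $E_{21}(a)$ with $a\in\de\Lambda$. So it remains to consider the conjugate of $ydy^{-1}$. The matrix $w=xyx$ is a signed permutation matrix, and
$$(xy)d(xy)^{-1}=w(x^{-1}dx)w^{-1}\in K.\qedhere$$
\end{proof}

\begin{theorem}\label{t:burau}
For $n\neq3$ the Burau image of $LB_n$, and hence of $VB_n$, is $\SSS_n$. For $n=3$ the same statement holds if and only if $\SL_2(\Lambda)=\EL_2(\Lambda)$.
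\end{theorem}

\begin{proof}
Suppose that $\SL_k(\Lambda)=\EL_k(\Lambda)$. This is trivial for $k=1$ and is (K3) for $k\geq3$. By Lemma \ref{l:normal}, $K\cdot\GL_k(\Z)$ is a group. It contains all elementary matrices and all invertible diagonal matrices, so it is $\GL_k(\Lambda)$. Evaluating at $t=1$, we conclude that $K=\GL_k(\Lambda,\de\Lambda)$.

Let $h\in\SSS_n$. After multiplying by a permutation matrix we may assume $h\equiv I \pmod{\de}$. The row $c=e_n^*h-e_n^*$ has entries in $\de\Lambda$ and sum $0$, so $v(c)\in T_n$ by Lemma \ref{l:identities}(b),(d). The matrices $h$ and $v(c)$ have the same last row. Hence $hv(c)^{-1}=\widehat g$ with $g\in\GL_k(\Lambda,\de\Lambda)\subset H$, and $h\in T_n$.

For the converse let $n=3$, and let stochastic matrices act on $\Lambda^3/\Lambda\one$ with basis $e_1,e_2$. Then $\widehat g$ acts as $g$. The Burau image is generated by $a_{13}$ and the permutation matrices, so it acts through $\langle D_1(t),\GL_2(\Z)\rangle$. If the image is $\SSS_3$, this group contains $\GL_2(\Lambda,\de\Lambda)$ and therefore equals $\GL_2(\Lambda)$. Thus elementary and diagonal matrices generate $\GL_2(\Lambda)$. Diagonal matrices normalize $\EL_2(\Lambda)$, and those of determinant $1$ lie in it, so $\SL_2(\Lambda)=\EL_2(\Lambda)$.
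\end{proof}

\begin{remark}
A proof that $\SL_2(\Lambda)=\EL_2(\Lambda)$, by Abramenko and Bux, is cited in \cite{NE} as being in preparation. It would remove the exception $n=3$. We make no use of it.
\end{remark}

\subsection{Congruence quotients}
For the following specializations no rank has to be excluded.

\begin{prop}\label{p:special}
Let $(A,t)$ be $(\Z,-1)$, or let $A=\Z/m$ with $t$ any unit. For every $n\geq2$, the Burau image of $LB_n$ in $\GL_n(A)$ consists of the products $\pi h$ in which $\pi$ is a permutation matrix and
$$h\one=\one,\qquad h\equiv I\pmod{1-t},\qquad \det h\in\langle t\rangle.$$
\end{prop}

\begin{proof}
The $a_{ij}$ satisfy these conditions, and permutation matrices normalize $T_n$. This gives one inclusion. For the other, we clear the last row of $h$ as in the proof of Theorem \ref{t:burau}. Since $\det v(c)=1$, it suffices to show that the image $\overline K$ of $K$ contains every $g\in\GL_k(A,\de A)$ with $\det g\in\langle t\rangle$.

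For $A=\Z$ this is the classical fact that the $E_{ij}(2)$ and $D_i(-1)$ generate $\GL_k(\Z,2\Z)$. For $A=\Z/m$, Lemma \ref{l:normal} shows that $\overline K\supset\EL_k(A,\de A)$. As $A$ is semilocal, this group equals $\SL_k(A,\de A)$ for every $k$ \cite[Ch.~V, \S9]{Bass}. Finally, $D_1(t)\in\overline K$.
\end{proof}

The level $m$ congruence subgroup $VB_n[m]$ of \cite{BGS} is the kernel of the Burau representation modulo $m$ at $t=-1$. By Proposition \ref{p:special}, for odd $m$ the quotient $VB_n/VB_n[m]$ is the group of stochastic matrices over $\Z/m$ of determinant $\pm1$. For even $m$ it is the subgroup of those that reduce modulo $2$ to a permutation matrix.

\begin{remark}
The invertible stochastic matrices over $\Z/m$ form a copy of $\AGL_{n-1}(\Z/m)$. In \cite{KMRW} the Burau image is shown to be this whole group when $1-t$ is a unit and $\langle t,-1\rangle=(\Z/m)^\times$. This is the case $\de A=A$ of Proposition \ref{p:special} in which the determinant imposes no restriction.
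\end{remark}

\section{The image of the Gassner representation}

Over $R$ the identities in Lemma \ref{l:identities}(d) are no longer available. The elementary matrices that we can produce lie much deeper in the congruence filtration, and Lemma \ref{l:normal} has to be replaced. We begin with the necessary facts about congruence subgroups.

\subsection{Generating relative elementary groups}
In this subsection $A$ is any commutative ring and $k\geq3$. The first lemma uses the calculus of rank one transvections familiar from the work of Suslin \cite{Sus} and van der Kallen.

\begin{lemma}\label{l:subring}
Let $\fa$ be an ideal, and let $G\subset\GL_k(A)$ be a subgroup containing all $E_{ij}(a)$ with $a\in\fa$. Put
$$P_{ij}=\{r\in A: Z_{ij}(a,r)\in G\text{ for all }a\in\fa\}.$$
\begin{enumerate}
\item[(a)] If $r\in P_{ij}$ is a unit of $A$, then $r^{-1}\in P_{ji}$.
\item[(b)] If $1\in P_{ij}$ for all $i\neq j$, then the sets $P_{ij}$ coincide and form a subring of $A$.
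\end{enumerate}
\end{lemma}

\begin{proof}
For a column $x$ and a row $y$ with $yx=0$, write $\tv xy=I+xy$. In each variable this symbol turns sums into products, and
$$Z_{ij}(a,r)=\tv{e_i+re_j}{a(e_j^*-re_i^*)}.$$
If $r$ is a unit, the right side equals $Z_{ji}(-ar^2,r^{-1})$. This proves (a).

If $x$ and $y$ have disjoint supports and $y$ has entries in $\fa$, then $\tv xy\in G$. Splitting off the part of $x$ supported outside $\{i,j\}$, we deduce that for $a\in\fa$ and $x_j=rx_i$,
\begin{equation}\label{eq:reduce}
\tv x{a(e_j^*-re_i^*)}\in G\iff Z_{ij}(ax_i,r)\in G.
\end{equation}
Fix distinct $i,j,l$, and take $r\in P_{ij}$, $q\in A$ and $x=e_i+re_j+qe_l$. By (\ref{eq:reduce}), $G$ contains $\tv x{a(e_j^*-re_i^*)}$ for all $a\in\fa$. Applying (\ref{eq:reduce}) again, we find for any $\lambda\in A$ that
\begin{equation}\label{eq:test}
q\in P_{il}\iff \tv x{ay}\in G\ \text{ for all }a\in\fa,
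\end{equation}
where $y=e_l^*-qe_i^*-\lambda(e_j^*-re_i^*)$.

First take $q=rs$ and $\lambda=s$, so that $y=e_l^*-se_j^*$. By (\ref{eq:reduce}), the condition in (\ref{eq:test}) says that $Z_{jl}(ar,s)\in G$. Thus $P_{ij}P_{jl}\subset P_{il}$. Since all these sets contain $1$, both $P_{ij}$ and $P_{jl}$ lie in $P_{il}$, for all distinct $i,j,l$. Hence the $P_{ij}$ are equal to one set $P$, which is closed under multiplication.

Next take $q=r+s$ and $\lambda=1$, so that $y=e_l^*-e_j^*-se_i^*$. This row annihilates both summands of $x=r(e_j+e_l)+(e_i+se_l)$, and therefore
$$\tv x{ay}=Z_{jl}(ar,1)\,\tv{e_j+e_l}{-ars\,e_i^*}\;Z_{il}(a,s)\,\tv{e_i+se_l}{-ae_j^*}.$$
All factors except possibly the third lie in $G$. So for $r\in P$ and $s\in A$ we have $r+s\in P$ if and only if $s\in P$. Thus $P$ is an additive subgroup.
\end{proof}

The next lemma is a case of the description of mixed commutator subgroups due to Vavilov and Zhang \cite{VZ}. We include a short proof from Lemma \ref{l:subring}.

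\begin{lemma}\label{l:mixed}
Let $s\in A$, let $\fb$ be an ideal, and fix $i\neq j$. Then $[\EL_k(A,sA),\EL_k(A,\fb)]$ is contained in the group generated by $\EL_k(A,s\fb)$ and the matrices $[E_{ij}(s),E_{ji}(b)]$ with $b\in\fb$.
\end{lemma}

\begin{proof}
Put $N=\EL_k(A,s\fb)$. If $g\in\EL_k(A,sA)$ and $h\in\EL_k(A,\fb)$, then $gh\equiv hg\pmod{s\fb}$. By (K2), the class $[g,h]N$ is central in $\EL_k(A)/N$. It is therefore multiplicative in $g$ and in $h$, and it is unchanged when both are conjugated by the same element of $\EL_k(A)$. Since $k\geq3$, the conjugates of $E_{ij}(s)$ generate $\EL_k(A,sA)$. So all these classes lie in the image of the homomorphism
$$f:\EL_k(A,\fb)\to\EL_k(A)/N,\qquad f(h)=[E_{ij}(s),h]N.$$
Let $G$ be the preimage under $f$ of the group of all $f(E_{ji}(b))$, $b\in\fb$. We must show that $G=\EL_k(A,\fb)$.

For $(l,m)\neq(j,i)$ we have $f(E_{lm}(b))=1$, so Lemma \ref{l:subring} applies to $G$ and $\fb$. If $l\neq j$ and $m\neq i$, then $E_{lm}(r)$ commutes with $E_{ij}(s)$. In that case $f(Z_{ml}(b,r))=f(E_{ml}(b))$, and so $P_{ml}=A$. Every pair of distinct indices can be ordered so that $l\neq j$ and $m\neq i$. By Lemma \ref{l:subring}(a), all the sets $P_{lm}$ contain $1$, and by (b) they all equal $A$. Now apply (K1).
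\end{proof}

\subsection{The congruence subgroup of level $\de_1\cdots\de_n$}
From now on the base ring is $R$. Let $\ep_i:R\to R$ be the substitution $t_i\mapsto1$, let $R_{(i)}$ be its image, and put $\Delta=\de_1\cdots\de_n$. For $f\in R$ we abbreviate $\EL_k(R,fR)$ to $\EL(f)$ and $\SL_k(R,fR)$ to $\SL(f)$. For $k\geq3$ these are normal subgroups of $\EL_k(R)=\SL_k(R)$.

\begin{prop}\label{p:congruence}
For $k\geq3$,
$$\SL(\Delta)=\EL(\Delta)\prod_{p=1}^{n-1}[\EL(\de_p),\EL(\Delta/\de_p)].$$
\end{prop}

\begin{proof}
Put $\Delta_m=\de_m\cdots\de_n$ and
$$L_m=\EL(\Delta_m)\prod_{m\leq p<n}[\EL(\de_p),\EL(\Delta_m/\de_p)].$$
This is a normal subgroup of $\EL_k(R)$, contained in $\SL(\Delta_m)$. We prove that $L_m=\SL(\Delta_m)$ by descending induction on $m$. Checking on elementary matrices shows that
\begin{equation}\label{eq:split}
\gamma\,\ep_i(\gamma)^{-1}\in\EL(\de_i)\qquad\text{for all }\gamma\in\EL_k(R).
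\end{equation}
Together with (K3) this settles the case $m=n$.

Let $m<n$, $\ep=\ep_m$ and $f=\Delta_{m+1}$, so that $\ep(f)=f$. We claim that $g\equiv\ep(g)$ modulo $L_m$ for all $g\in\SL(f)$. This suffices, since $\ep(g)=I$ when $g\in\SL(\Delta_m)$. Both sides are multiplicative in $g$, so we need only check generators. By the induction hypothesis and Lemma \ref{l:mixed}, there are two kinds.

The first kind is $g=\gamma E_{ij}(a)\gamma^{-1}$ with $a\in fR$ and $\gamma\in\EL_k(R)$. Here $a-\ep(a)\in\Delta_mR$, and $\gamma=\gamma'\ep(\gamma)$ with $\gamma'\in\EL(\de_m)$ by (\ref{eq:split}). Hence $g\equiv\gamma'\ep(g)\gamma'^{-1}$ modulo $\EL(\Delta_m)$. As $\ep(g)\in\EL(f)$, this is congruent to $\ep(g)$ modulo $[\EL(\de_m),\EL(f)]\subset L_m$.

The second kind is $g=[E_{12}(\de_p),E_{21}(b)]$ with $m<p<n$ and $b\in(f/\de_p)R$. Here $b'=b-\ep(b)$ lies in $(\Delta_m/\de_p)R$, so $E_{21}(b')$ commutes with $E_{12}(\de_p)$ modulo $L_m$. Hence $g\equiv[E_{12}(\de_p),E_{21}(\ep(b))]=\ep(g)$.
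\end{proof}

We now take $k=n-1$ and realize all these generators by loop braids.

\begin{prop}\label{p:deep}
If $n\geq4$, then $H$ contains $\SL_{n-1}(R,\Delta R)$.
\end{prop}

\begin{proof}
Let $i,j,l$ be distinct. By Lemma \ref{l:identities}(a),
\begin{equation}\label{eq:rows}
u_i(x\de_j\de_l(e_j^*-e_l^*))\in T_n\qquad\text{for all }x\in R_{(i)}.
\end{equation}
Choose a fourth index $m$, and apply Lemma \ref{l:identities}(c) to the matrices (\ref{eq:rows}) with $m$ in place of $i$. The sets $(1-t_m^r)R_{(m)}$, $r\in\Z$, span $\de_mR$, so (\ref{eq:rows}) also holds for $x\in\de_mR$. In particular $u_i(a(e_j^*-e_l^*))\in T_n$ for all $a\in\Delta R$. By (\ref{eq:blocks}), Lemma \ref{l:subring} applies with $G=H$ and $\fa=\Delta R$.

Let $i,j<n$ be distinct, $a\in\Delta R$ and $c=a(e_j^*-e_i^*)$. Then $v(c)\in T_n$ by Lemma \ref{l:identities}(b), and so
$$v(c)u_n(-c)=I+(\one-e_n)c\in T_n.$$
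This says that $\tv{\one}{a(e_j^*-e_i^*)}\in H$, and (\ref{eq:reduce}) gives $1\in P_{ij}$. By Lemma \ref{l:subring} the $P_{ij}$ are one subring $P$, which contains the inverse of any unit of $R$ lying in it.

By (\ref{eq:blocks}), $H$ contains $D_j(t_n)$ and $g_{ip}=E_{ip}(\de_p)D_i(t_p)$, where $i,p<n$ are distinct. For all $b\in R$ we have
\begin{equation}\label{eq:conj}
\begin{aligned}
D_j(t_n)Z_{ij}(t_nb,1)D_j(t_n)^{-1}&=Z_{ij}(b,t_n),\\
g_{ip}E_{pi}(t_pb)g_{ip}^{-1}&=Z_{pi}(b,\de_p).
\end{aligned}
\end{equation}
Letting $b$ range over $\Delta R$, we see that $P$ contains $t_n$ and $\de_1,\ldots,\de_{n-1}$. Hence $P=R$, and $\EL(\Delta)\subset H$ by (K1).

Finally let $p<n$ and $b\in(\Delta/\de_p)R$, and choose $i<n$ different from $p$. We have $\ep_p(b)\in\de_i\de_nR_{(p)}$ and $b-\ep_p(b)\in\Delta R$. So $E_{pi}(b)\in H$, by (\ref{eq:rows}) and the previous paragraph. The same holds for $E_{pi}(t_pb)$, and (\ref{eq:conj}) gives
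$$[E_{ip}(\de_p),E_{pi}(b)]=Z_{pi}(b,\de_p)E_{pi}(-b)\in H.$$
By Lemma \ref{l:mixed}, $H$ contains $[\EL(\de_p),\EL(\Delta/\de_p)]$. Proposition \ref{p:congruence} completes the proof.
\end{proof}

\subsection{Reduction to three strands}
The evident conditions on a Gassner matrix define the set
$$\CC_n=\{h\in\GL_n(R): h\one=\one,\ \ h_{ij}\in\de_jR\text{ for all }i\neq j\}.$$
The divisibility condition says that $\ep_j(h)$ preserves the line spanned by $e_j$. Thus $\CC_n$ is a group, and it contains $T_n$.

For $h\in\CC_n$, let $\rho_m(h)$ be the matrix $\ep_m(h)$ with its $m$th row replaced by $e_m^*$. Since $\ep_m(h)$ is block triangular, the $\rho_m$ are endomorphisms of $\CC_n$. They are idempotent and commute with each other. Moreover $\rho_m$ sends $a_{ij}$ to $I$ if $m\in\{i,j\}$ and fixes it otherwise, so it describes the deletion of the $m$th loop. For $S\subset\{1,\ldots,n\}$ let $h_S$ be the image of $h$ under all $\rho_m$ with $m\notin S$. We identify $h_S$ with its $S\times S$ block, which is an element of $\CC_{|S|}$. With this identification, $h_S\in T_n$ if and only if $h_S\in T_{|S|}$.

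Let $B=\langle b_1,\ldots,b_n\rangle$. This is the image of the inner automorphisms, and so is normal in $T_n$. Each of its elements has the form $\mu I+\one c$, where $\mu$ is a monomial and $c_j\in\de_jR$ for all $j$. Every monomial $\mu$ occurs.

\begin{lemma}\label{l:row}
For each $h\in\CC_n$ and each $i$, some element of $B$ has the same $i$th row as $h$.
\end{lemma}

\begin{proof}
The entry $\mu=\ep_i(h_{ii})$ divides $\det\ep_i(h)$, so it is a monomial up to sign. The sign is positive, because $h$ becomes $I$ when all variables are set to $1$. Choose $b\in B$ of the form $\mu I+\one c'$, and put $c=e_i^*h-e_i^*b$. Then $c\one=0$, and $c_j\in\de_jR$ for every $j$, including $j=i$. As $\de_1,\ldots,\de_n$ is a regular sequence, $c$ is an $R$-linear combination of the rows $\de_j\de_l(e_j^*-e_l^*)$. By Lemma \ref{l:identities}(b), $v(c)\in B$. The matrix $bv(c)=b+\one c$ has the required row.
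\end{proof}

\begin{theorem}\label{t:gassner}
Let $n\geq3$. A matrix $h\in\CC_n$ is the Gassner matrix of a pure loop braid if and only if $h_S\in T_3$ for every three-element subset $S$.
\end{theorem}

\begin{proof}
Call $h$ admissible if it satisfies this condition. The admissible matrices form a subgroup of $\CC_n$ that contains $T_n$. We show by induction on $n$ that it equals $T_n$. For $n=3$ there is nothing to prove. Let $n\geq4$. By the induction hypothesis, each $\rho_m$ sends admissible matrices into $T_n$.

Let $h$ be admissible. We are free to multiply it by elements of $T_n$. By Lemma \ref{l:row} we may assume that its last row is $e_n^*$. For $m=1,\ldots,n$ in turn, replace $h$ by $h\rho_m(h)^{-1}$. This preserves the last row. It makes $\rho_m(h)$ trivial, and it keeps $\rho_l(h)$ trivial for $l<m$, because the $\rho_m$ commute. So we may assume that $h=\widehat g$ and that $\rho_m(h)=I$ for every $m$.

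It follows that $\ep_n(g)=I$, and that for $i<n$ the $i$th row of $g-I$ is divisible by $\Delta/\de_i$. Thus $\ep_i(g)$ differs from $I$ only in row $i$. Its $(i,i)$ entry is a unit congruent to $1$ modulo $\Delta/\de_i$. A unit that is congruent to $1$ modulo two different $\de_m$ equals $1$. Hence
$$\ep_i(g)=\prod_{j\neq i}E_{ij}(\ep_i(g_{ij})),\qquad \ep_i(g_{ij})\in(\Delta/\de_i)R_{(i)},$$
and this matrix lies in $H$ by (\ref{eq:rows}). Replacing $g$ by $g\,\ep_i(g)^{-1}$ makes $\ep_i(g)$ trivial and does not change $\ep_m(g)$ for $m\neq i$. After doing so for each $i<n$, we have $g\equiv I\pmod\Delta$, and therefore also $\det g=1$. By Proposition \ref{p:deep}, $g\in H$.
\end{proof}

In particular, for $n\geq4$, every $h\in\CC_n$ that is trivial on each triple of strands comes from a loop braid.

Call an automorphism of $F_n$ or $M_n$ \textbf{basis-conjugating} if it sends each $x_i$ to a conjugate of $x_i$. Such an automorphism descends to each quotient obtained by killing some of the generators.

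\begin{cor}\label{c:metabelian}
Let $n\geq3$. A basis-conjugating automorphism of $M_n$ lifts to a basis-conjugating automorphism of $F_n$ if and only if this is true of each of the $\binom n3$ automorphisms of $M_3$ obtained by killing all but three generators.
\end{cor}

\begin{proof}
An element of $M_n$ is determined by its abelianized Fox derivatives. By \cite{Bach}, $\phi\mapsto J(\phi)$ identifies the automorphisms of $M_n$ that act trivially on the abelianization with the matrices in $\GL_n(R)$ that fix $D\one$. Killing $x_m$ corresponds to applying $\rho_m$. So it suffices to show that $\phi$ is basis-conjugating if and only if $D^{-1}J(\phi)D\in\CC_n$.

If $\phi$ sends $x_i$ to $wx_iw^{-1}$, then for $j\neq i$ the $(i,j)$ entry of $D^{-1}J(\phi)D$ is $\de_j\,\partial w/\partial x_j$. This gives one direction. Conversely, if $h\in\CC_n$, then $DhD^{-1}$ lies in $\GL_n(R)$ and fixes $D\one$, so it equals $J(\phi)$ for some $\phi$. By Lemma \ref{l:row}, $\phi$ agrees on each $x_i$ with some inner automorphism.
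\end{proof}

\subsection{Three strands}
It remains to see that the condition in Theorem \ref{t:gassner} is a real restriction. Take $n=3$ and put
$$W=I+\de_1\de_2\de_3\begin{pmatrix}3t_3-1\\3t_3+1\end{pmatrix}\begin{pmatrix}3t_3+1&\ 1-3t_3\end{pmatrix}.$$
This matrix is unipotent and congruent to $I$ modulo $\Delta$, so $\widehat W\in\CC_3$.

\begin{prop}\label{p:wild}
For $r\neq0$ the matrix $\widehat W^r$ does not lie in $T_3$. Consequently $T_n$ has infinite index in $\CC_n$ for every $n\geq3$.
\end{prop}

\begin{proof}
Since $b_1=a_{21}a_{31}$ and $b_2=a_{12}a_{32}$, we have $T_3=B\cdot\langle a_{12},a_{21},a_{13},a_{23}\rangle$. An element $\mu I+\one c$ of $B$ with last row $e_3^*$ has upper left block $\mu I$. So, modulo scalars, $H$ is generated by the upper left blocks of $a_{12},a_{21},a_{13},a_{23}$.

Specialize to $t_1=t_2=-1$ and $t_3=\mathrm i=\sqrt{-1}$. Let $H$ act on the projective line of columns $(v_1,v_2)$, with coordinates $z=v_2/(v_2-v_1)$ and $w=v_1/v_2=1-1/z$. The four generators act by
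$$z\mapsto-z,\qquad z\mapsto2-z,\qquad w\mapsto\pm\mathrm iw.$$
These maps lie in the group $\Gamma$ generated by the reflections
$$z\mapsto\bar z,\qquad z\mapsto-\bar z,\qquad z\mapsto2-\bar z,\qquad w\mapsto\mathrm i\bar w.$$
The last of these is the reflection in the circle through $z=0,1,\mathrm i$. In the upper half-space model of hyperbolic $3$-space, with height $\eta$, the four mirrors bound the polyhedron
$$0\leq{\rm Re}\,z\leq1,\qquad{\rm Im}\,z\geq0,\qquad\left|z-\tfrac{1+\mathrm i}2\right|^2+\eta^2\geq\tfrac12.$$
Any two of its vertical faces are parallel or perpendicular, and the hemisphere meets each of them at the angle $\pi/4$. By Poincar\'e's theorem on Coxeter polyhedra (see \cite{Vin}), it is a fundamental domain for $\Gamma$. It contains all points of the half-space close to the boundary point $z_0=(1+3\mathrm i)/2$. Hence no nontrivial element of $\Gamma$ fixes $z_0$. But $W^r$ specializes to a nontrivial parabolic element fixing $z_0$. Thus $W^r\notin H$.

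For $n>3$, regard $\widehat W$ as an element of $\CC_n$. The map $h\mapsto h_{\{1,2,3\}}$ fixes it and sends $T_n$ to $T_3$, so its powers lie in distinct cosets of $T_n$.
\end{proof}

For $n\geq4$, the automorphism of $M_n$ given by $\widehat W$ therefore lifts to $F_n$, by \cite{BM85}, although none of its lifts is basis-conjugating.

By Theorem \ref{t:gassner}, membership in the Gassner image in any rank reduces to membership in the single group $H\subset\GL_2(\Z[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}])$ that arises for $n=3$. We do not know whether that problem is decidable.

\end{document}
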